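\documentclass[11pt,pre,fleqn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\lex}{\left\langle}
\newcommand{\rex}{\right\rangle}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Large deviations and equivalence of ensembles without temperedness}
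\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a many-particle system is known to exist, and to be concave, when the interaction is stable and tempered. We show how temperedness can be removed for pair interactions of bounded lattice spins. If the interaction is stable and tends to zero at infinity, however slowly, then the joint entropy of the mean energy and the empirical process exists at zero magnetization, where it is concave and independent of the shape of the sample. Existence and concavity extend to all magnetizations whenever the Gaussian model with the same couplings responds uniformly to a uniform field. The microcanonical and canonical ensembles are then equivalent at every positive temperature, with no symmetry assumed. For even interactions having an extensive energy, we find the exact condition that replaces temperedness: a shape-independent thermodynamic limit exists if and only if the sum of the couplings converges with smooth cutoffs. We finally show that stability alone does not imply the equivalence of ensembles, by constructing a counterexample with couplings $1/x$ and no Kac factor.
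\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The thermodynamic limit was put on a firm basis in the 1960s by Ruelle \cite{ruelle}, Fisher \cite{fisher} and Griffiths \cite{griffiths64}, and was recast by Lanford \cite{lanford} in a form that is now recognized as a large deviation principle. Their theory rests on two conditions. The interaction must be \emph{stable}, so that the energy per particle is bounded below, and it must be \emph{tempered}, which for a pair interaction on a lattice means that it is absolutely summable. The entropy then exists and is concave, and the ensembles are equivalent. In the large deviation approach to statistical mechanics, as laid out in Touchette's review \cite{touchette09}, this is the general existence theorem behind the equilibrium formalism. How much of it survives without temperedness?

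The answers available so far each use a special feature of the interaction:
\begin{itemize}
\item Coulomb and Riesz interactions can be screened \cite{lieb72,lieb75,leble,lewin};
\item If flipping spins or charges is a symmetry, then the interaction between two subsystems can be averaged out \cite{griffiths68,frohlich,banerjee};
\item Lattice dipoles in an ellipsoid have very recently been treated in a field, using the explicit form of the dipolar kernel \cite{jiang};
\item Couplings that are rescaled with the size of the system, following Kac, lead to mean-field variational problems \cite{campa,mori}.
\end{itemize}

The aim of this paper is to give an answer that uses none of these features. For bounded spins with a stable pair interaction $J(x)$ that tends to zero at infinity, we prove that
\begin{itemize}
\item The entropy of states with zero magnetization always exists and is concave;
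\item The whole entropy exists and is concave under one further condition, which concerns a linear equation and involves neither the spins nor the temperature;
\item If $J$ is even and the energy is extensive, then a shape-independent limit exists exactly when $\sum_x J(x)$ converges with smooth cutoffs;
\item Without a further condition, the entropy can fail to exist, and it can fail to be concave.
\end{itemize}
The positive results hold at Level-3, that is, for the empirical process jointly with the energy. They therefore cover the spatial averages of all continuous local observables at once.

We begin with some examples (Sec.~\ref{secex}). The existence theorem is stated and compared with earlier work in Sec.~\ref{secmain}. Its consequences for the ensembles, and its limits, are the subject of Sec.~\ref{secens}. The longer proofs are in the appendices.

A word is in order about scope. The spins are classical and live on a lattice, the samples are convex with free boundaries, and only the two-body part of the Hamiltonian may be non-tempered. The necessity of our condition is proved only for even and extensive interactions.

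%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of non-tempered interactions}
\label{secex}

It helps to have a few interactions in mind before the general setting is introduced. In each example, the energy of a finite set $V\subset\Z^d$ of spins is $\sum_{x,y\in V}\sig_x\cdot J(x-y)\sig_y$, and $\hat J(k)=\sum_xJ(x)\E^{-\I k\cdot x}$ is understood as a measure on the torus $[-\pi,\pi)^d$.

\begin{example}[Slowly decaying repulsion]
\label{exrep}
Take scalar spins and
\be
J(x)=\int \E^{-a|x|^2}\,\varpi(\D a),
\label{eqmix}
\ee
where $\varpi$ is a finite positive measure on $(0,\infty)$. This class contains $(1+|x|^2)^{-\alpha/2}$ for every $\alpha>0$, as well as $1/\ln(2+|x|^2)$. By Poisson's formula, the Fourier series of $\E^{-a|x|^2}$ is positive, and is bounded uniformly in $a$ away from $k=0$. Thus the energy is non-negative, and $\hat J$ has a density that is continuous for $k\neq0$. If $\sum_xJ(x)=\infty$, this density tends to $+\infty$ at $k=0$ by Fatou's Lemma.
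\end{example}

\begin{example}[Oscillating couplings]
\label{exosc}
Multiplying (\ref{eqmix}) by $\cos(k_0\cdot x)$, with $k_0\notin2\pi\Z^d$, keeps the energy non-negative and moves the singularity of $\hat J$ to $\pm k_0$. An isotropic variant in $d=3$ is
\be
J(x)=\frac{\sin (k_0|x|)}{k_0|x|},\qquad 0<k_0<2\pi.
\ee
Here $\hat J$ is a positive measure carried by a sphere, and vanishes near $k=0$.
\end{example}

\begin{example}[Dipoles]
\label{exdip}
For unit vectors on $\Z^3$, let $J(0)=0$ and $J(x)=|x|^{-3}(1-3xx^T/|x|^2)$. Then $\hat J$ is bounded, and
\be
\hat J(k)=4\pi\frac{kk^T}{|k|^2}-\frac{4\pi}{3}+o(1),\qquad k\ra0;
\label{eqdip}
\ee
see, e.g., Proposition 2.1 of \cite{jiang}.
\end{example}

The classical proof of the thermodynamic limit places cubes side by side and neglects their mutual energy. This is not possible here. In Example~\ref{exrep} with $\alpha<d$, two adjacent cubes of side $\ell$ can have a mutual energy of order $\ell^{2d-\alpha}$, much larger than their volume, even when both have zero magnetization.

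%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of the entropy}
\label{secmain}

\subsection{Basic definitions}

The following definitions and assumptions are in force throughout:
\begin{itemize}
\item A \emph{shape} is a bounded, open, convex set $D\subset\reals^d$ containing the origin. The sample is $V_L=LD\cap\Z^d$ and has $n=|V_L|$ sites. The thermodynamic limit is $L\ra\infty$.

\item The state $\om_x$ of a site lies in a compact metric space $\Lambda$. The prior $P$ is the product of a probability measure $\rho$ whose support is $\Lambda$.

\item The \emph{spin} at $x$ is $\sig_x=\sig(\om_x)$, where $\sig:\Lambda\ra\reals^q$ is continuous and the origin is interior to the convex hull of $\sig(\Lambda)$. This covers Ising, Blume-Capel, $O(q)$ and centered Potts spins, as well as lattice gases of charges of both signs.

\item The \emph{empirical process} is $R_L=n^{-1}\sum_{x\in V_L}\delta_{\tau_x\om}$, where $\tau_x$ is the shift and $\om$ is given a fixed value outside $V_L$. It lies in the compact space $\mP$ of probability measures on $\Lambda^{\Z^d}$, with the weak topology. The \emph{magnetization} of $R\in\mP$ is $m(R)=R(\sig_0)$.

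\item The Hamiltonian is
\be
H_L(\om)=\sum_{x,y\in V_L}\sig_x\cdot J(x-y)\sig_y+U_L(\om),\qquad h_L=H_L/n.
\label{eqH}
\ee
The real $q\times q$ matrices $J(x)$ do not depend on $L$. They satisfy $J(-x)=J(x)^T$, and $J(x)\ra0$ as $|x|\ra\infty$.

\item The term $U_L$ is short-range: $U_L/n-R_L(F)\ra0$ uniformly in $\om$ for a fixed continuous function $F$. External fields and all absolutely summable, translation-invariant, continuous many-body interactions are of this type.

\item $J$ is \emph{stable}: there is a constant $B$ such that $\sum_{x,y\in V}\sig_x\cdot J(x-y)\sig_y\geq-B|V|$ for all finite $V\subset\Z^d$ and all $\om$. We call $J$ \emph{extensive} if $-J$ is stable too.
\end{itemize}

Following Lanford, we define
\be
s^+(u,R)=\inf_{G}\ \limsup_{L\ra\infty}\frac1n\ln P\big((h_L,R_L)\in G\big),
\ee
where $G$ runs over the open neighborhoods of $(u,R)$ in $\reals\times\mP$, and we define $s^-$ in the same way with $\liminf$. The \emph{entropy exists} at $(u,R)$ if $s^+(u,R)=s^-(u,R)$. The common value, which may be $-\infty$, is denoted by $s(u,R)$. This is the precise meaning of
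\be
P(h_L\in\D u,R_L\in\D R)\asymp\E^{ns(u,R)}\,\D u\,\D R.
\ee

\subsection{The uniform response condition}

Stability implies that $J$ is bounded below as an operator (Lemma~\ref{lempos}). We can therefore fix a constant $C$ such that $T(x)=J(x)+C\delta_{x,0}$ satisfies
\be
Q(f)=\sum_{x,y}f_x\cdot T(x-y)f_y\ \geq\ \sum_x|f_x|^2=\|f\|^2
\label{eqQ}
\ee
for all finitely supported $f:\Z^d\ra\reals^q$. Let $T_L$ be the matrix $T(x-y)$ restricted to $x,y\in V_L$, and let $\one$ be the indicator function of $V_L$.

Consider Gaussian spins $f_x$ with energy $Q(f)/2$ in a uniform field $v\in\reals^q$. Their mean magnetization profile is $T_L^{-1}(v\one)$. We say that the \emph{response is uniform} in the shape $D$ if there is a $q\times q$ matrix $\chi$ such that
\be
\lim_{L\ra\infty}\frac1n\left\|T_L^{-1}(v\one)-(\chi v)\one\right\|^2=0\qquad\text{for all }v\in\reals^q.
\label{equr}
\ee
The susceptibility $\chi$ is then the limit of $\chi_L=n^{-1}\sum_{x,y}(T_L^{-1})_{xy}$, so that it is symmetric and $0\leq\chi\leq1$. We denote by $W$ the range of $\chi$, and by $\kappa$ the inverse of $\chi$ on $W$. The case $\chi=0$, which describes perfect screening, is allowed.

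\subsection{The existence theorem}

A translation-invariant $\mu\in\mP$ is \emph{finitely dependent} if there is a distance $\ell$ such that its restrictions to any two sets more than $\ell$ apart are independent. Let $\mF$ be the set of these measures having $m(\mu)\in W$. For $\mu\in\mF$, let $i(\mu)$ be the relative entropy per site with respect to $P$, and put
\be
u(\mu)=\sum_x\lex(\sig_x-m)\cdot J(x)(\sig_0-m)\rex_\mu+m\cdot(\kappa-C)m+\mu(F),\qquad m=m(\mu).
\label{equmu}
\ee
The sum has finitely many non-zero terms, no matter how slowly $J$ decays.

\begin{theorem}[Existence and concavity of the entropy]
\label{thmmain}
Let $J$ be stable and tend to zero at infinity.
\begin{enumerate}
\item[(i)] The entropy exists at every $(u,R)$ with $m(R)=0$. On this set it is concave and does not depend on the shape $D$.
\item[(ii)] If the response is uniform in $D$, then the entropy exists at every $(u,R)$, is jointly concave, and depends on $D$ only through $\chi$.
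\end{enumerate}
In both cases,
\be
s(u,R)=\inf_{G}\ \sup\big\{-i(\mu):\ \mu\in\mF,\ (u(\mu),\mu)\in G\big\},
\label{eqvar}
\ee
where $G$ runs over the open neighborhoods of $(u,R)$, and where one takes $W=\{0\}$ in case (i).
\end{theorem}

Equation~(\ref{eqvar}) is a maximum entropy principle in which only finitely dependent states compete. Part (i) can also be applied to the spin $\sig-m$, for any $m$ interior to the convex hull of $\sig(\Lambda)$, since stability is preserved by (\ref{eqQ}). It thus gives the entropy of a lattice gas in a neutralizing background, for every stable interaction that tends to zero.

\subsection{Idea of the proof}

The proof is in Appendix~\ref{appmain}. We explain its idea here for zero magnetization. Under a finitely dependent state, the mean energy obeys a Law of Large Numbers, and this gives the lower bound in (\ref{eqvar}). For the upper bound, we must show that anything achieved by a finite sample is also achieved by a finitely dependent state of the infinite lattice.

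We start from a finitely dependent state, and overwrite it with a few independent copies of a large sample, placed at random so as to cover a small fraction $p$ of the lattice. If the positions were independent, the mean interaction between different copies would vanish for any $J$, since a randomly placed neutral copy has zero mean spin at every site. Forbidding overlaps correlates only nearby positions. By the Cauchy-Schwarz inequality for $Q$, the mutual energy of two copies is controlled by their own energies, so that these correlations cost $O(p^2)$ per site, \emph{uniformly in the size of the copies}.

One insertion thus moves the state a fraction $p$ of the way towards the sample, with an error of order $p^2$. Repeating the insertion with ever larger copies closes the gap.

\subsection{Application to particular models}

The condition (\ref{equr}) can usually be checked from the behavior of $\hat J$ at $k=0$ alone. We call $J$ \emph{smoothly summable}, with sum $J_*$, if
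\be
\lim_{L\ra\infty}\sum_xJ(x)\,g(x/L)=g(0)\,J_*
\label{eqsum}
\ee
for every smooth, compactly supported function $g$ on $\reals^d$. The next result is proved in Appendix~\ref{appur}. Note that $\hat J$ is always a matrix-valued measure, by (\ref{eqQ}) and Bochner's Theorem.

\begin{proposition}
\label{propur}
The response is uniform in each of the following cases:
\begin{description}
\item[Case A:] $J$ is smoothly summable. Then $\kappa=C+J_*$ for every shape. This applies, in particular, if $\hat J$ has near $k=0$ a density that is continuous at $0$.
\item[Case B:] For every $M$, one has $\hat J(\D k)\geq M\,\D k$ on some neighborhood of $k=0$. Then $\chi=0$ for every shape.
\item[Case C:] Near $k=0$, $\hat J$ has a density $K(k)+o(1)$, where $K$ is bounded and homogeneous of degree zero. Moreover, there is a matrix $K_D$ such that, for each $w\in\reals^q$, the Fourier multiplier $K$ maps $w1_D$ to a function equal to $K_Dw$ on $D$. Then $\kappa=C+K_D$ in the shape $D$.
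\end{description}
\end{proposition}

Tempered interactions fall in Case A, and so do those of Example~\ref{exosc}. The non-summable interactions of Example~\ref{exrep} fall in Case B. Dipoles in an ellipsoid fall in Case C, by (\ref{eqdip}) and the classical fact that a uniformly magnetized ellipsoid has a uniform internal field \cite{osborn}. For them, $K_D=4\pi(N_D-1/3)$, where $N_D$ is the demagnetizing tensor. In every case, an arbitrary short-range term $U_L$ may be added.

\subsection{Historical notes and further reading}

For absolutely summable interactions, the Level-3 large deviation principle is due to Comets \cite{comets}, F\"ollmer and Orey \cite{follmer}, and Olla \cite{olla}. Its relation to the equivalence of ensembles was developed by Georgii \cite{georgii} and by Lewis, Pfister and Sullivan \cite{lewis}. These results extend easily to interactions whose Fourier transform is continuous on the whole torus, as such a transform is a uniform limit of trigonometric polynomials. The singular transforms of Sec.~\ref{secex} cannot be approximated in this way.

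Among earlier results for general long-range kernels, the closest is that of Fr\"ohlich and Park \cite{frohlich}, who obtained the grand-canonical thermodynamic limit for potentials of positive type under charge conjugation symmetry. Griffiths \cite{griffiths68} had used the analogous spin-flip symmetry for dipoles in zero field. Theorem~\ref{thmmain} needs no symmetry, and yields the entropy itself. This is stronger than the existence of the free energy, from which the G\"artner-Ellis Theorem cannot recover the entropy at a first-order phase transition \cite{touchette09}.

The closest result without symmetry is that of Jiang, Qiu, Liu, Hao and Zhang \cite{jiang}. For lattice dipoles in an ellipsoid and in a field, they proved the form of the free energy conjectured in \cite{banerjee}, together with a canonical large deviation principle for the magnetization. They also proved that the equilibrium magnetization is unique, a question not considered here. The splitting of the energy in (\ref{equmu}) into a bulk term and a demagnetizing term is the one they use. Their free energy is not claimed as new. For their model, our theorem adds the microcanonical entropy at Level-3 and its concavity. The works on Coulomb and Riesz systems \cite{lieb72,lieb75,leble,lewin} deal with particles in the continuum, and are not contained in our results.

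The filling of space with copies on widely separated scales goes back, in this subject, to Lieb and Lebowitz \cite{lieb72}, who removed the interaction between copies with Newton's Theorem. Inserting a small fraction at a time is the ``differential scheme'' of the theory of composites \cite{norris,avellaneda}, and the random positions that we use are a lattice version of Mat\'ern's hard-core process \cite{matern}. What appears to be new is the observation that dilute random insertion, combined with stability, can replace screening for an arbitrary kernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalence of ensembles}
\label{secens}

\subsection{Microcanonical and canonical large deviations}

Once the entropy is known to exist and to be concave, the ensembles can be compared as in \cite{ellis,touchette09,touchette15}. Let $P_\beta$ be the probability measure proportional to $\E^{-\beta H_L}P$, and let
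\be
\varphi(\beta)=\lim_{L\ra\infty}-\frac1n\ln\int\E^{-\beta H_L}\,\D P.
\ee

\begin{corollary}
\label{corens}
Suppose that the response is uniform.
\begin{enumerate}
\item The entropy of the mean energy exists, equals $s(u)=\max_Rs(u,R)$, and is concave.
\item For every $\beta>0$, the free energy exists and equals $\inf_u\{\beta u-s(u)\}$. Under $P_\beta$, the pair $(h_L,R_L)$ satisfies a large deviation principle with the convex rate function $\beta u-s(u,R)-\varphi(\beta)$.
\item If $s(u)>-\infty$, then $R_L$ conditioned on $|h_L-u|\leq\epsilon$ satisfies a large deviation principle, as $L\ra\infty$ and then $\epsilon\ra0$, with rate function $s(u)-s(u,R)$.
\item Let $\mE^u$ and $\mE_\beta$ be the sets of $R$ at which the microcanonical and canonical rate functions of $R_L$ vanish. Each $\mE_\beta$ is a union of sets $\mE^u$. Conversely, let $u$ be interior to $\{s>-\infty\}$, with $s(u')>s(u)$ for some $u'>u$. Then there is a $\beta>0$ such that $s(u)=\beta u-\varphi(\beta)$ and $\mE^u\subseteq\mE_\beta$.
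\end{enumerate}
If $J$ is extensive, then all real $\beta$ may be used, and the condition involving $u'$ can be dropped.
\end{corollary}

\begin{proof}
The existence of $s(u,R)$ gives the large deviation lower bound for open sets and the upper bound for compact sets (Theorem 4.1.11 of \cite{dembo}). Since $\mP$ is compact and $s$ is upper semi-continuous, the first and third statements follow.

By stability, $h_L$ is bounded below, so that $\{h_L\leq M\}$ confines $(h_L,R_L)$ to a compact set. The complementary event contributes at most $\E^{-n\beta M}$ to the partition function. Varadhan's Theorem on the compact part, followed by $M\ra\infty$, gives the second statement. If $J$ is extensive, then $h_L$ is bounded and the sign of $\beta$ plays no role.

Finally, the canonical rate function is the sum of the non-negative terms $\beta u-s(u)-\varphi(\beta)$ and $s(u)-s(u,R)$. Hence $\mE_\beta$ is the union of the $\mE^u$ over the points $u$ where $s$ has a supporting line of slope $\beta$. A concave function has a supporting line at each interior point of its domain, and the slope is positive if $s(u')>s(u)$ for some $u'>u$.
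\end{proof}

\subsection{Shape independence}

For extensive interactions, smooth summability is also necessary. The following is proved in Appendix~\ref{appshape}.

\begin{theorem}[Exact replacement for temperedness]
\label{thmshape}
Let $J$ be extensive and even, that is, $J(-x)=J(x)$. The following are equivalent:
\begin{enumerate}
\item[(a)] For $U_L=-\eta\cdot\sum_x\sig_x$, the free energy exists and is the same for all shapes, for every $\beta>0$ and $\eta\in\reals^q$;
\item[(b)] $J$ is smoothly summable;
\item[(c)] For every short-range term, the entropy $s(u,R)$ exists and is the same for all shapes.
\end{enumerate}
When these conditions hold, the entropy is concave.
\end{theorem}

In this class, therefore, the mere existence of a shape-independent free energy implies the large deviation principle and the equivalence of ensembles. No differentiability of $\varphi$ is required.

\begin{example}[No thermodynamic limit]
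Consider the Ising chain with $J(0)=0$ and $J(x)=\cos(\ln|x|)/|x|$. Comparison with an integral gives
\be
\sum_{|x|\leq r}J(x)=2\sin(\ln r)+\text{const}+o(1).
\label{eqpart}
\ee
The partial sums of $\sum_xJ(x)\cos kx$ are bounded uniformly in $k$. Indeed, for $|x|\leq1/|k|$ we can replace $\cos kx$ by $1$ with a bounded error and use (\ref{eqpart}), and for $|x|>1/|k|$ we can sum by parts. Thus $J$ is extensive. By (\ref{eqpart}), however, the sum in (\ref{eqsum}) oscillates in $\ln L$ when $g$ is an even, monotone cutoff close to the indicator function of $[-1,1]$. All one-dimensional shapes give the same finite chains, up to a bounded number of sites. The free energy therefore has no limit for some $\beta>0$ and some field.
\end{example}

\subsection{Nonconcave entropies}

The lattice models known to have nonconcave entropies are defined with couplings or constraints that depend on $n$ \cite{barre,campa,touchette09}. One might therefore expect a fixed, stable pair interaction always to give a concave entropy. The next example shows that it need not, so that the response condition cannot be deleted from Theorem~\ref{thmmain}(ii). As in the ABC model \cite{evans}, an antisymmetric coupling makes the species segregate. The two resulting domains then interact as in a mean-field model.

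\begin{example}[Nonequivalent ensembles without a Kac factor]
\label{exnon}
Label the sites of a chain by $1,\ldots,n$. Let $\om_x=(t_x,a_x,z_x)$, with $t_x\in\{0,1\}$ and $a_x,z_x\in\{-1,1\}$, and let $\rho$ be proportional to $\E^{5z}$. Define
\be
A(f,g)=\sum_{x\neq y}\frac{f_xg_y}{y-x},\qquad |A(f,g)|\leq\pi\|f\|\,\|g\|,
\label{eqhil}
\ee
the bound being Hilbert's inequality. The Hamiltonian is $H=H^0+5\sum_xz_x$, where
\be
H^0=-48\,A\big(z(1-t),zt\big)-c_1A\big(a(1-t),at\big)-c_2\sum_xa_x .
\ee
This has the form (\ref{eqH}) with $\sig=(a(1-t),at,z(1-t),zt)$, and with $J(x)$ equal to a constant antisymmetric matrix divided by $x$. The origin is interior to the convex hull of $\sig(\Lambda)$, and $J$ is extensive by (\ref{eqhil}). We claim that, for suitable $c_1$ and $c_2$, the entropy $s(u)$ is nonconcave along every subsequence on which it exists. Such subsequences can always be extracted, because $h_L$ is bounded.

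Let $\om^*$ be the microstate with $a=z=1$, and with $t^*_x=1$ exactly for $x>n/2$. Its mean energy $u_n=H^0(\om^*)/n$ tends to $u^*=-(48+c_1)\ln2-c_2$. Consider any $\om$. Let $j$ be the fraction of sites with $a_x=-1$, let $k$ be the fraction with $t_x\neq t_x^*$, and let $\bar z$ be the mean of the $z_x$. By (\ref{eqhil}), replacing $a$ by $1$ changes $A(a(1-t),at)$ by at most $4\pi n\sqrt j$. Likewise, replacing $t$ by $t^*$ changes $A(z(1-t),zt)$ by at most $2\pi n\sqrt k$.

By antisymmetry, $A(1-t,t)=\sum_yt_yg_y$ with $g_y=\sum_{x\neq y}(y-x)^{-1}$. This function is odd about the center of the chain, and $g_{y+1}-g_y=1/y+1/(n-y)\geq4/n$. Hence $|g_y|\geq(4/n)|y-(n+1)/2|$, and
\be
A(1-t^*,t^*)-A(1-t,t)=\sum_{y:\,t_y\neq t^*_y}|g_y|\geq nk^2-\frac1n.
\ee
Moreover, since $0<y-x\leq n$ in the next sum,
\be
A(1-t^*,t^*)-A\big(z(1-t^*),zt^*\big)=\sum_{x\leq n/2<y}\frac{1-z_xz_y}{y-x}\geq\frac n4(1-\bar z^2)-\frac1{4n}.
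\ee
The excess energy $\Delta=H^0(\om)/n-u_n$ therefore satisfies
\be
\Delta\geq12(1-\bar z^2)+\big[c_1k^2-96\pi\sqrt k\big]+\big[2c_2j-4\pi c_1\sqrt j\big]-O(n^{-2}).
\ee
Choose $c_1$, and then $c_2$, so large that each bracket is at least $-1/3$ on $[0,1]$. For large $n$, we then have $\Delta\geq12(1-\bar z^2)-1$.

At $\beta=1$, the term $5\sum_xz_x$ cancels the prior, so that $P_1$ is proportional to $\E^{-H^0}$ on the $8^n$ microstates. Comparing with $\om^*$ gives $P_1(\Delta>3)\leq8^n\E^{-3n}$. When $\Delta\leq3$, we have $\Delta\geq-1$ and $|\bar z|>4/5$. In this case, $h_L-u_n=\Delta+5\bar z$ is larger than $3$ if $\bar z>0$, and smaller than $-1$ if $\bar z<0$. Each of these two events has a probability tending to $1/2$, because $H^0$ is invariant under $z\ra-z$.

The canonical rate function $u-s(u)-\varphi(1)$ thus has a zero at some $u\leq u^*-1$ and another at some $u\geq u^*+3$, while it is at least $3-\ln8>0$ on $(u^*-1,u^*+3)$. Hence $s(u)$ is nonconcave. It is also finite on that interval, since flipping the $z_x$ of $\om^*$ one at a time takes $h_L-u_n$ from $5$ to $-5$ in steps of size $o(1)$.
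\end{example}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the existence theorem}
\label{appmain}

The two parts of Theorem~\ref{thmmain} are proved together, with $W=\{0\}$ in part (i). We write $Q(f,g)$ for the symmetric bilinear form of $Q$, and $Tf$ for the convolution of $T$ with $f$.

\subsection{Preliminaries}

For a law $\nu$ on $\Lambda^V$, let $I(\nu)$ be its relative entropy with respect to $\rho^V$. This quantity is convex in $\nu$, is additive for product laws, and does not increase on passing to a marginal. For any event $G$,
\be
I\big(P(\cdot|G)\big)=-\ln P(G),\qquad \ln P(G)\geq-\frac{I(\nu)+\ln2}{\nu(G)}.
\label{eqent}
\ee

If $\mu$ is translation-invariant, with marginals $\mu_V$, then $I(\mu_V)/|V|\ra i(\mu)$ along cubes, and
\be
I(\mu_V)\leq|V|\,i(\mu)\qquad\text{for every finite }V.
\label{eqshear}
\ee
To recall why, order the sites lexicographically. The chain rule writes $I(\mu_V)$ as a sum over $x\in V$ of the conditional relative entropy of $\om_x$ given the earlier sites of $V$. This term increases with the conditioning set, and its supremum is $i(\mu)$.

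Fix $w_0\in(0,1)$ such that the ball $|w|\leq w_0$ lies in the interior of the convex hull of $\sig(\Lambda)$. The mean of $\sig$ under the tilted measure proportional to $\E^{\xi\cdot\sig}\rho$ is a homeomorphism from $\reals^q$ onto that interior \cite{barndorff}. For $|w|\leq w_0$, there is thus a tilted measure $\rho_w$ with mean spin $w$, and $I(\rho_w)$ is bounded by a constant $c_0$.

\begin{lemma}
\label{lempos}
If $J$ is stable, then (\ref{eqQ}) holds for some $C$.
\end{lemma}

\begin{proof}
Let $|g_x|\leq w_0$ on $V$. Averaging the stability inequality over independent spins with laws $\rho_{g_x}$ gives $\sum_{x,y\in V}g_x\cdot J(x-y)g_y\geq-B'|V|$, where $B'$ absorbs the terms $x=y$. Let $V$ be a cube of side $\ell$, and let $z\in\mathbb{C}^q$ be a unit vector. Take for $g$ the real and imaginary parts of $w_0z\E^{\I k\cdot x}$, and add the two inequalities. We obtain $z^*\hat J_\ell(k)z\geq-2B'/w_0^2$, where $J_\ell(x)=J(x)\prod_j(1-|x_j|/\ell)_+$. By Plancherel's Theorem, the quadratic form of $J_\ell$ is at least $-2B'w_0^{-2}\|f\|^2$. Now let $\ell\ra\infty$ with $f$ fixed.
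\end{proof}

Replacing $J$ by $T$, and $F$ by $F-C|\sig_0|^2$, we have $h_L=Q(\sig\one)/n+R_L(F)+o(1)$ uniformly in $\om$. The map $(u,R)\mapsto(u+R(F),R)$ is an affine homeomorphism. We may therefore assume that
\be
h_L=\frac1nQ(\sig\one),\qquad u(\mu)=e(\mu)+m\cdot\kappa m,\qquad m=m(\mu).
\ee
Here, for a bounded, stationary, finitely dependent field $y$ with values in $\reals^q$, we define
\be
e(y)=\sum_x\big\langle(y_x-\langle y_0\rangle)\cdot T(x)(y_0-\langle y_0\rangle)\big\rangle,
\ee
and $e(\mu)$ is this quantity for the spins under $\mu$.

Finally, choose local continuous functions $f_j$, with $|f_j|\leq1$, whose span is dense in the continuous functions. The norm $\|R\|^2=\sum_{j\geq1}2^{-j}R(f_j)^2$ induces the topology of $\mP$. Distances in $\reals\times\mP\times\reals$ are measured with the corresponding product norm.

\subsection{Smooth magnetization profiles}

A sharply cut profile $m\one$ can have a very large energy. We replace it by the following profiles.

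\begin{lemma}
\label{lemprof}
Let $m\in W$ and $v=\kappa m$. There are fields $b:\Z^d\ra\reals^q$ and $\theta:\Z^d\ra[0,1]$, depending on $L$, such that
\be
\sup_x|b_x-\theta_xm|\ra0,\qquad Q(b)/n\ra m\cdot v.
\label{eqprof}
\ee
They can be chosen in either of two ways, with $L^-\leq L\leq L^+$ and $L^\pm/L\ra1$:
\begin{description}
\item[Outer profile:] $b$ and $\theta$ vanish outside $V_{L^+}$, while $\theta=1$ and $Tb=v$ on $V_L$.
\item[Inner profile:] $b$ and $\theta$ vanish outside $V_L$, while $\theta=1$ on $V_{L^-}$.
\end{description}
\end{lemma}

\begin{proof}
For $m=0$, and so in part (i), take $b=0$ and $\theta=\one$. In part (ii), fix $\epsilon>0$ and put
\be
L'=(1+\epsilon)L,\qquad b'=T_{L'}^{-1}(v1_{V_{L'}}),\qquad \Gamma=\epsilon L\big(D\cap(-D)\big)\cap\Z^d.
\ee
Let $b$ and $\theta$ be the averages of the translates of $b'$ and $1_{V_{L'}}$ by the vectors of $\Gamma$. Since $D$ is convex, $V_L+\Gamma\subseteq V_{L'}$ and $V_{L'}+\Gamma\subseteq V_{(1+2\epsilon)L}$. Hence $\theta=1$ and $Tb=v$ on $V_L$, and both fields vanish outside $V_{(1+2\epsilon)L}$. As $|\Gamma|$ is of order $n$, the Cauchy-Schwarz inequality and (\ref{equr}) give
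\be
\sup_x|b_x-\theta_xm|\leq|\Gamma|^{-1/2}\,\|b'-m1_{V_{L'}}\|\ra0.
\ee

Since $Q$ is convex and translation-invariant, $Q(b)\leq Q(b')=|V_{L'}|\,v\cdot\chi_{L'}v$. On the other hand, with $b^0=T_L^{-1}(v\one)$, we have $0\leq Q(b-b^0)=Q(b)-n\,v\cdot\chi_Lv$. All limit points of $Q(b)/n$ thus lie between $m\cdot v$ and $(1+\epsilon)^d\,m\cdot v$. Letting $\epsilon\ra0$ slowly enough with $L$ gives the outer profile. The same construction, started from $L/(1+2\epsilon)$, gives the inner one.
\end{proof}

\subsection{Resampling}

We need a way to prescribe mean spins exactly at a small cost in entropy. Suppose that we are given a random microstate $\om$, weights $\gamma_x\in[0,1]$, and vectors $r_x$ with $|r_x|\leq\delta^2$, where $0<\delta\leq w_0$. The $\gamma_x$ and $r_x$ may be random. Conditionally on all these variables, and independently at each site, we keep $\om_x$ with probability $(1-\delta)\gamma_x$. Otherwise, we redraw it from $\rho_{w_x}$, where
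\be
w_x=\frac{(1-\delta)\,r_x}{1-(1-\delta)\gamma_x}.
\ee
This is possible because $|w_x|\leq\delta$. The new spin at $x$ has conditional mean
\be
(1-\delta)\,y_x,\qquad y_x=\gamma_x\sig_x+r_x.
\label{eqres}
\ee

\subsection{From stationary states to finite samples}

\begin{lemma}
\label{lemlow}
For every $\mu\in\mF$, there are laws $\nu_L$ on $\Lambda^{V_L}$ under which $(h_L,R_L)\ra(u(\mu),\mu)$ in mean square, and such that $\limsup I(\nu_L)/n\leq i(\mu)$.
\end{lemma}

\begin{proof}
Take the inner profile for $m=m(\mu)$. Draw $\om$ from $\mu$, and resample it on $V_L$ with $\gamma=\theta$ and $r=b-\theta m$. By (\ref{eqprof}), we may let $\delta\ra0$ as $L\ra\infty$. Call the resulting law $\nu_L$.

The mean number of redrawn sites is $o(n)$. Conditioning on the set of these sites, and using convexity and (\ref{eqshear}), we find $I(\nu_L)\leq n\,i(\mu)+c_0\,o(n)$. The Law of Large Numbers for $\mu$ also gives $R_L\ra\mu$.

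By (\ref{eqres}), the new spins are $g+\zeta$, where $g=(1-\delta)b$ is deterministic. The field $\zeta$ is centered and bounded, and its range of dependence is at most that of $\mu$, say $\ell$. Its covariances on $V_{L^-}$ differ from those of $\mu$ by $O(\delta)$. Thus
\be
\langle h_L\rangle=\frac1nQ(g)+\frac1n\langle Q(\zeta)\rangle\ra m\cdot\kappa m+e(\mu).
\ee

It remains to show that $Q(g,\zeta)$ and $Q(\zeta)$ have variances $o(n^2)$. Since $T(x)\ra0$,
\be
\|T_L\|^2\leq\sum_{x,y\in V_L}|T(x-y)|^2=o(n^2),
\label{eqhs}
\ee
where $|\cdot|$ is the Hilbert-Schmidt norm. The variance of $Q(g,\zeta)$ is at most a constant times $\|T_Lg\|^2\leq\|T_L\|\,Q(g)=o(n^2)$.

The variance of $Q(\zeta)$ is a sum, over $x,y,x',y'\in V_L$, of the covariances of $\zeta_x\cdot T(x-y)\zeta_y$ and $\zeta_{x'}\cdot T(x'-y')\zeta_{y'}$. Link two of these four sites if they are at most $\ell$ apart. A term vanishes if some site has no link, or if $\{x,y\}$ is not linked to $\{x',y'\}$. Of the remaining terms, $O(n)$ have all four sites connected. In the others, $x$ and $y$ are linked to $x'$ and $y'$, in one order or the other. Using $2|T(x-y)||T(x'-y')|\leq|T(x-y)|^2+|T(x'-y')|^2$, we bound their total by a constant times the sum in (\ref{eqhs}).
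\end{proof}

\subsection{From finite samples to stationary states}

We now compare two subsets of $[0,\infty)\times\mP\times[0,\infty)$. The first is
\be
\mA_0=\big\{(u(\mu),\mu,t):\ \mu\in\mF,\ i(\mu)\leq t<\infty\big\}.
\ee
It is not empty, since the product of $\rho_0$ belongs to $\mF$. The second, $\mB$, consists of the points $(u,R,t)$ with $m(R)\in W$ for which there are laws $\nu_L$ on $\Lambda^{V_L}$, along some sequence $L\ra\infty$, such that
\be
\langle h_L\rangle_{\nu_L}\ra u,\qquad\langle R_L\rangle_{\nu_L}\ra R,\qquad\limsup I(\nu_L)/n\leq t.
\label{eqB}
\ee

\begin{lemma}[Dilute insertion]
\label{lemins}
For every $M$, there is a constant $c$ with the following property. If $X\in\mA_0$ and $X'\in\mB$ have their first and last coordinates at most $M$, then
\be
\mathrm{dist}\big((1-p)X+pX',\,\mA_0\big)\leq c\,p^2\qquad\text{for all }p\in(0,1).
\ee
\end{lemma}

\begin{proof}
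Write $X=(u(\mu),\mu,t)$ and $X'=(u',R',t')$, and let $\nu_L$ be the laws given by (\ref{eqB}) for $X'$. Put $m=m(\mu)$, $m'=m(R')$ and $v=\kappa m$. Let $b,\theta$ be the outer profile for $m$. In what follows, $o(1)$ refers to $L\ra\infty$ with $p$, $X$ and $X'$ fixed. The constants in $O(p^2)$ depend on $X$ and $X'$ only through $M$.

\emph{Step 1: Positions.} Let $E=V_{L^+}-V_{L^+}$. For large $L$, we have $|E|\leq|E+E|\leq c_Dn$, with $c_D$ depending only on $D$. Mark the sites of $\Z^d$ independently with probability $\alpha=p/n$. Set $N_z=1$ if $z$ is marked and no other site of $z+E$ is, and set $N_z=0$ otherwise. The sets $z+V_{L^+}$ with $N_z=1$ are disjoint. For these $z$, we call $z+V_L$ a \emph{block} and $z+(V_{L^+}\setminus V_L)$ its \emph{collar}. With $\lambda=\langle N_0\rangle=\alpha(1-\alpha)^{|E|-1}$, the blocks have density
\be
p_L=\lambda n,\qquad p-c_Dp^2\leq p_L\leq p.
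\label{eqpL}
\ee
The collars have density $o(1)$. More generally, with probability $1-o(1)$, a fixed finite set either lies inside one block or avoids all blocks and collars. These two events have probabilities $p_L+o(1)$ and $1-p_L+o(1)$.

\emph{Step 2: The new state.} Draw a background microstate from $\mu$, with spins $\sig^\circ$. For each $z$, draw a microstate on $V_L$ from $\nu_L$, with spins $\sig^z$. All these variables and the marks are independent. Overwrite the background on each block $z+V_L$ with the translate of the $z$th microstate, and call the result $\om$. Define
\be
g^z=\sig^z\one-b,\qquad \bar g=\langle g^z\rangle,\qquad Y_x=\sum_zN_z\,g^z_{x-z},\qquad\Theta_x=\sum_zN_z\,\theta_{x-z}.
\ee
By Lemma~\ref{lemprof},
\be
\langle Y_0\rangle=\lambda\sum_x\bar g_x=p_L(m'-m)+o(1).
\ee
Since $m'-m\in W$, the component $m^\perp$ of $\langle Y_0\rangle$ orthogonal to $W$ is $o(1)$.

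We now resample $\om$, taking $\gamma_x=1$ on the blocks, $\gamma_x=1-\Theta_x$ elsewhere, and
\be
r_x=\sum_zN_z\,(\theta m-b)_{x-z}-m^\perp.
\ee
These vectors are uniformly $o(1)$, so that we can take a deterministic $\delta=o(1)$. A given site is then redrawn with probability $o(1)$. Let $\mu_L$ be the law of the result. It is translation-invariant and finitely dependent, because the final state at $x$ depends only on the background at $x$ and on independent variables attached to sites within a bounded distance of $x$.

Checking separately the blocks, the collars and the remaining sites, we find that the field $y$ of (\ref{eqres}) is
\be
y_x=m-m^\perp+Y_x+(1-\Theta_x)(\sig_x^\circ-m).
\label{eqy}
\ee
Hence $m(\mu_L)=(1-\delta)(m+\langle Y_0\rangle-m^\perp)$ lies in $W$, so that $\mu_L\in\mF$, and
\be
m(\mu_L)\cdot\kappa\,m(\mu_L)=v\cdot m+2p_L\,v\cdot(m'-m)+O(p^2)+o(1).
\label{eqmean}
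\ee

\emph{Step 3: Energy.} The resampled spins differ from $(1-\delta)y_x$ by conditionally independent, centered variables of mean square $o(1)$. These affect only the term $x=0$ of $e$, so that $e(\mu_L)=(1-\delta)^2e(y)+o(1)$. In (\ref{eqy}), the field $\sig^\circ-m$ is centered and is independent of $(Y,\Theta)$. Therefore,
\begin{align}
e(y)&=e(Y)+\sum_x\lex(1-\Theta_x)(1-\Theta_0)\rex\lex(\sig^\circ_x-m)\cdot T(x)(\sig_0^\circ-m)\rex\nonumber\\
&=e(Y)+(1-p_L)\,e(\mu)+o(1).
\label{eqey}
\end{align}
The last equality follows from Step 1, since the sum has a fixed, finite number of terms. Expanding the covariance of $Y$ gives
\be
e(Y)=\lambda\langle Q(g^0)\rangle-\lambda^2Q(\bar g)+\sum_{z\neq0}\big(\langle N_0N_z\rangle-\lambda^2\big)\,Q\big(\bar g,\bar g_{\,\cdot-z}\big).
\label{eqeY}
\ee
The coefficient $\langle N_0N_z\rangle-\lambda^2$ vanishes unless $z\in E+E$, and its modulus is at most $\alpha^2$. Since $Q$ is positive and translation-invariant,
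\be
|Q(\bar g,\bar g_{\,\cdot-z})|\leq Q(\bar g)\leq\langle Q(g^0)\rangle.
\ee
The last two terms of (\ref{eqeY}) are thus bounded together by $|E+E|\,\alpha^2\langle Q(g^0)\rangle\leq c_Dp^2\langle Q(g^0)\rangle/n$.

Because $Tb=v$ on $V_L$, we also have
\be
\frac1n\langle Q(g^0)\rangle=\langle h_L\rangle_{\nu_L}-2v\cdot\langle m(R_L)\rangle_{\nu_L}+\frac1nQ(b)\ra u'-2v\cdot m'+v\cdot m.
\ee
This limit is bounded in terms of $M$, as magnetizations are bounded and $\kappa$ is fixed. Hence
\be
e(\mu_L)=(1-p_L)\,e(\mu)+p_L(u'-2v\cdot m'+v\cdot m)+O(p^2)+o(1).
\ee
On adding (\ref{eqmean}), the terms in $v\cdot m'$ cancel, and we obtain
\be
u(\mu_L)=(1-p_L)\,u(\mu)+p_Lu'+O(p^2)+o(1).
\label{eqfin1}
\ee

\emph{Step 4: Local averages.} Let $f$ be local and continuous. With probability $1-o(1)$, none of the sites on which $f$ depends is redrawn, and these sites lie either inside one block or outside all blocks and collars. Summing over the position of the block gives $\mu_L(f)=(1-p_L)\mu(f)+p_L\langle R_L(f)\rangle_{\nu_L}+o(1)$. Thus
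\be
\|\mu_L-(1-p_L)\mu-p_LR'\|=o(1).
\label{eqfin2}
\ee

\emph{Step 5: Entropy.} Condition on the marks and on the set of redrawn sites. These are independent of the background and of the block microstates, and they determine the $w_x$. The conditional law in a cube $V$ is therefore a product. Its factors are a marginal of $\mu$ on sites outside the blocks, one marginal of $\nu_L$ for each block meeting $V$, and one $\rho_{w_x}$ for each redrawn site. By convexity and (\ref{eqshear}),
\be
I\big((\mu_L)_V\big)\leq(1-p_L)|V|\,i(\mu)+\lambda\,|V-V_L|\,I(\nu_L)+c_0|V|\,o(1).
\ee
Dividing by $|V|$ and letting $V$ grow at fixed $L$, we find
\be
i(\mu_L)\leq(1-p_L)\,t+p_Lt'+o(1).
\label{eqfin3}
\ee

By (\ref{eqfin1}), (\ref{eqfin2}) and (\ref{eqfin3}), the set $\mA_0$ has a point within $O(p^2)+o(1)$ of $(1-p_L)X+p_LX'$. The lemma follows from (\ref{eqpL}) on letting $L\ra\infty$.
\end{proof}

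\subsection{Conclusion of the proof}

Let $\mA$ be the closure of $\mA_0$. The right-hand side of (\ref{eqvar}) is
\be
\tilde s(u,R)=-\inf\{t:(u,R,t)\in\mA\}.
\ee

We first show that $\mB\subseteq\mA$. Let $X'\in\mB$ be at distance $\Delta$ from $\mA_0$. Given $p\in(0,1)$, choose $X\in\mA_0$ within $\Delta+p^2$ of $X'$. These points $X$ stay bounded as $p$ varies, so that Lemma~\ref{lemins} gives
\be
\Delta\leq(1-p)(\Delta+p^2)+cp^2
\ee
with $c$ independent of $p$. Hence $\Delta\leq(1+c)p$ for all $p$, that is, $\Delta=0$.

\emph{Upper bound.} Suppose that $m(R)\in W$ and $s^+(u,R)>-\infty$. Let $G_j$ be the open ball of radius $1/j$ around $(u,R)$. Choose $L_j\ra\infty$ such that $n^{-1}\ln P((h_L,R_L)\in G_j)\geq s^+(u,R)-1/j$ for $L=L_j$, and condition $P$ on this event. By (\ref{eqent}) and the convexity of balls, the conditioned laws show that $(u,R,-s^+(u,R))\in\mB\subseteq\mA$. Thus $s^+(u,R)\leq\tilde s(u,R)$.

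In part (ii), we must also consider $m(R)\notin W$. Choose $v$ with $\chi v=0$ and $v\cdot m(R)\neq0$. Since $n\,v\cdot m(R_L)=Q(T_L^{-1}(v\one),\sig\one)$, the Cauchy-Schwarz inequality gives
\be
\big(v\cdot m(R_L)\big)^2\leq(v\cdot\chi_Lv)\,h_L,
\ee
where $v\cdot\chi_Lv\ra0$. For large $L$, no microstate has $(h_L,R_L)$ in a sufficiently small neighborhood of $(u,R)$. Thus $s^+(u,R)=-\infty$.

\emph{Lower bound.} Lemma~\ref{lemlow} and (\ref{eqent}) give $s^-(u(\mu),\mu)\geq-i(\mu)$ for all $\mu\in\mF$. The function $s^-$ is upper semi-continuous by its definition, and so $s^-\geq\tilde s$ everywhere. This proves that the entropy exists and is given by (\ref{eqvar}).

\emph{Concavity.} Given two points of $\mA_0$, take a mixture of the two sequences of laws provided by Lemma~\ref{lemlow}. Since $I$ is convex, every convex combination of the two points lies in $\mB$, and hence in $\mA$. Therefore $\mA$ is convex and $\tilde s$ is concave.

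Finally, the set $\mA$ depends on $D$ only through $W$ and $\kappa$. This gives the statements about the shape. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivations of the uniform response}
\label{appur}

We prove here Proposition~\ref{propur}.

\emph{Cases A and C.} Let $\theta$ be smooth with compact support in $D$, and put $\theta_L(x)=\theta(x/L)$. We claim that, for $w\in\reals^q$ and uniformly in $x\in V_L$,
\be
\big(T(\theta_Lw)\big)_x=\big((C+K)(\theta w)\big)(x/L)+o(1),
\label{eqsm}
\ee
where $K$ acts as a Fourier multiplier, and where $K=J_*$ in Case A.

In Case A, this is (\ref{eqsum}) applied to the functions $\theta(a-\cdot)$, with $a$ in the closure of $D$. These form a compact set of test functions, on which the convergence is uniform by the Banach-Steinhaus Theorem.

In Case C, Poisson's formula shows that the Fourier series of $\theta_L$ equals $L^d\hat\theta(Lk)$ on $[-\pi,\pi)^d$, up to a uniform error smaller than any power of $1/L$. Since $\hat J$ is a finite measure and $\hat\theta$ decays rapidly, only an arbitrarily small neighborhood of $k=0$ contributes to the Fourier integral of $T(\theta_Lw)$. The substitution $k=\xi/L$ then gives (\ref{eqsm}). For constant $K$, the same calculation with an arbitrary test function proves (\ref{eqsum}), as claimed in Case A.

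Let $\kappa=C+J_*$ or $\kappa=C+K_D$, respectively. As $K$ is bounded, (\ref{eqsm}) implies
\be
\limsup_{L\ra\infty}\ n^{-1/2}\big\|T_L(\theta_Lw)-(\kappa w)\one\big\|\leq c\,|w|\,\|\theta-1_D\|_{L^2}.
\label{eqapp}
\ee
Letting $\theta\ra1_D$ in $L^2$ and using $T_L\geq1$, we see that $w\cdot\kappa w\geq|w|^2$, so that $\kappa$ is invertible. For $w=\kappa^{-1}v$, the bound $\|T_L^{-1}\|\leq1$ gives
\be
\|T_L^{-1}(v\one)-w\one\|\leq\|v\one-T_L(\theta_Lw)\|+\|\theta_Lw-w\one\|.
\ee
Together with (\ref{eqapp}), and with $\theta\ra1_D$ again, this yields (\ref{equr}) with $\chi=\kappa^{-1}$.

\emph{Case B.} Let $f=T_L^{-1}(v\one)$, so that $Q(f)=\sum_{x\in V_L}v\cdot f_x$. The measure $\hat T$ is positive, and $\hat T(\D k)\geq M\,\D k$ on a neighborhood $O$ of the origin. A unit translation changes $\one$ on $o(n)$ sites only, so that the Fourier series of $\one$ has squared $L^2$ norm $o(n)$ outside $O$. Write $\sum_xv\cdot f_x$ as a Fourier integral, and apply the Cauchy-Schwarz inequality on $O$ and on its complement. We obtain
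\be
Q(f)\leq|v|\sqrt n\,\big(Q(f)/M\big)^{1/2}+o(\sqrt n)\,\|f\|.
\ee
Since $\|f\|^2\leq Q(f)$ and $M$ is arbitrary, $\|f\|^2=o(n)$. This is (\ref{equr}) with $\chi=0$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of smooth summability}
\label{appshape}

We prove here Theorem~\ref{thmshape}. That (b) implies (c), together with concavity, follows from Proposition~\ref{propur} and Theorem~\ref{thmmain}. That (c) implies (a) follows from Varadhan's Theorem. Assume then that (a) holds. By Lemma~\ref{lempos} applied to $\pm J$, the transform $\hat J$ is a bounded function. It is also real, symmetric and even, because $J$ is even.

\subsection{Energy of product states}

Let $E_L$ be the double sum in (\ref{eqH}), and choose $B$ such that $|E_L|\leq Bn$. For $|w|\leq w_0$, define
\be
g_L(\beta)=-\frac1n\ln\int\E^{-\beta E_L}\,\D\rho_w^{V_L}.
\ee
Since $\rho_w$ is a tilt of $\rho$, this is, up to a constant, the finite-size free energy in a suitable field. By (a), it has a shape-independent limit for every $\beta>0$.

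The Gibbs measure proportional to $\E^{-\beta E_L}\rho_w^{V_L}$ has relative entropy at most $2\beta Bn$ with respect to $\rho_w^{V_L}$. Marton's inequality \cite{marton} states that a law having relative entropy $I$ with respect to a product of $n$ measures can be coupled to that product with at most $\sqrt{nI/2}$ differing coordinates on average. Since $\hat J$ is bounded, changing $k$ spins changes $E_L$ by at most a constant times $\sqrt{kn}$. It follows that $|g_L'(\beta)-g_L'(0)|\leq c\beta^{1/4}$, and hence that
\be
\left|g_L(\beta)/\beta-g_L'(0)\right|\leq c\,\beta^{1/4},
\ee
with $c$ independent of $L$ and $D$. Letting $L\ra\infty$ and then $\beta\ra0$, we conclude that $g_L'(0)$ has a shape-independent limit.

Up to a constant coming from $J(0)$, the derivative $g_L'(0)$ equals $n^{-1}\sum_{x,y}w\cdot J(x-y)w$. As $w$ is arbitrary in a ball, there is a symmetric matrix $J_*$ such that
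\be
\frac1n\sum_{x,y\in V_L}J(x-y)\ra J_*\qquad\text{for every shape }D.
\label{eqces}
\ee

\subsection{From shapes to smooth cutoffs}

Let $K$ be any weak-$*$ limit point, in $L^\infty(\reals^d)$, of the periodic functions $\hat J(\xi/L)$. It is even. The functions $L^{-d}\sum_{x\in V_L}\E^{-\I\xi\cdot x/L}$, set to zero outside $[-\pi L,\pi L]^d$, converge pointwise to $\hat1_D$. Their $L^2$ norms converge to that of $\hat1_D$, so that they converge in $L^2$. By Plancherel's Theorem, (\ref{eqces}) becomes
\be
\int\big(K(\xi)-J_*\big)\,|\hat1_D(\xi)|^2\,\D\xi=0.
\label{eqzero}
\ee

Take for $D$ a box with sides $a_1,\ldots,a_d$ along an arbitrary orthonormal basis. In that basis, $|\hat1_D(\xi)|^2=\prod_j2(1-\cos a_j\xi_j)/\xi_j^2$. For a centered Gaussian function $\psi$, two integrations by parts give
\be
\int_0^\infty\psi''(a)\,\frac{2(1-\cos a\xi)}{\xi^2}\,\D a=\hat\psi(\xi).
\ee
The fraction has integral $2\pi a$ over $\xi$, so that we may integrate (\ref{eqzero}) over the sides of the box. We find that $K-J_*$ is orthogonal to $\E^{-\xi\cdot A\xi}$ for every positive-definite matrix $A$.

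Differentiating in $A$ at the identity shows that all moments of even degree of $(K-J_*)\E^{-|\xi|^2}$ vanish. Those of odd degree vanish because $K$ is even. The Fourier transform of this function is entire, and so $K=J_*$ almost everywhere. Thus $\hat J(\xi/L)\ra J_*$ in the weak-$*$ sense, and
\be
\sum_xJ(x)\,g(x/L)=\frac1{(2\pi)^d}\int\hat J(\xi/L)\,\hat g(\xi)\,\D\xi\ra g(0)\,J_*
\ee
for every smooth, compactly supported $g$. This is (b). \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
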